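\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\J}{\mathcal J}
\newcommand{\Pw}{\mathcal P}
\newcommand{\Tr}{\operatorname{Tr}}

\title[THE HIT PROBLEM FOR NOETHERIAN UNSTABLE ALGEBRAS]{THE HIT PROBLEM FOR\\ NOETHERIAN UNSTABLE ALGEBRAS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the boundedness theorem of Carlisle and Wood from polynomial algebras to all Noetherian unstable algebras, at every prime $p$. The number of generators of such an algebra over the Steenrod algebra in degree $n$ is bounded independently of $n$, and a finite automaton computes it from the base $p$ digits of $n$. This applies to the cohomology of all finite and compact Lie groups and to all rings of invariants over $\F_p$.
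\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $\A$ be the mod $p$ Steenrod algebra and $\A^+$ its augmentation ideal. For a graded $\A$-module $M$, the elements of $\A^+M$ are called \emph{hit}, and
$$QM:=\F_p\otimes_{\A}M=M/\A^+M$$
is the space of indecomposables. A minimal generating set of $M$ has $\dim (QM)_n$ elements of degree $n$, and the \emph{hit problem} for $M$ asks for these numbers.

The classical case is $P_k=\F_p[x_1,\ldots,x_k]$. For $p=2$, Wood \cite{wo} showed that $(QP_k)_n=0$ unless $n+k$ has at most $k$ ones in its binary expansion. Carlisle and Wood \cite{cw} proved the boundedness conjecture, which says that $\dim(QP_k)_n$ is bounded for fixed $k$. Crossley \cite{cr} proved the analogue for elementary abelian groups at odd primes. Complete answers for $p=2$ are due to Kameko \cite{ka} for $k=3$ and to Sum \cite{su1} for $k=4$. Each is a finite table, indexed by the gaps between the binary digits of the degree. For later work see \cite{su2,ww} and the recent papers \cite{pd2,su3}.

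Much less is known for other cohomology rings. Janfada and Wood \cite{jw1,jw2} proved a vanishing theorem for $H^*(BO(k);\F_2)$ and found its generators for $k\leqslant3$. The case $k=4$ is studied by Phuc and Danchev \cite{pd1}. Hung and Peterson \cite{hp} found the generators of the Dickson algebra for $k\leqslant4$, and Giambalvo and Peterson \cite{gp} obtained partial results for larger $k$.

Does the boundedness theorem hold for these rings, and for the cohomology of an arbitrary finite or compact Lie group? It passes to quotients and direct summands, and so covers non-modular rings of invariants. A modular ring of invariants, however, is in general only a submodule of $P_k$, and a submodule may need many more generators. To our knowledge the question has been open even for $H^*(BO(k))$ and the Dickson algebra with $k$ arbitrary. We answer it for all Noetherian unstable algebras.

If $K$ is an unstable algebra, an \emph{unstable $K$-module} is an unstable $\A$-module with a graded $K$-module structure satisfying the Cartan formula. We call it \emph{finite} if it is finitely generated over $K$.

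\begin{thm}\label{t1}
Let $p$ be any prime, $K$ a Noetherian unstable algebra and $M$ a finite unstable $K$-module. Then
$$\sup_n\dim(QM)_n<\infty.$$
\end{thm}

For example, $M$ may be $H^*(BG;\F_p)$ for a compact Lie group $G$, the Borel cohomology of a finite $G$-complex \cite{qu}, or any ideal in a ring of invariants $P_k^G$ that is stable under $\A$.

A sequence $(a_n)$ is \emph{$p$-automatic} if only finitely many different sequences occur among the $(a_{p^Ln+w})_{n\geqslant0}$, where $L\geqslant0$ and $0\leqslant w<p^L$. Equivalently, a finite automaton computes $a_n$ from the base $p$ digits of $n$ (see \cite{as}).

\begin{thm}\label{t2}
For $M$ as in Theorem \ref{t1}, the sequence $\dim(QM)_n$ is $p$-automatic.
\end{thm}

For $p=2$ it follows that the answer is always a finite table, like those of \cite{ka,su1} except that periodic entries are allowed.

\begin{thm}\label{t3}
Let $p=2$, let $M$ be as in Theorem \ref{t1}, and let $k$ be the Krull dimension of $K$. There are positive integers $c_0,N,\pi$ with the following properties.

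{\rm 1.} We have $(QM)_n=0$ unless
$$n=2^{s_1}+\cdots+2^{s_r}-c,\qquad 0\leqslant r\leqslant k,\quad s_1>\cdots>s_r\geqslant0,\quad |c|\leqslant c_0.$$

{\rm 2.} Put $g_i=s_i-s_{i+1}$, where $s_{r+1}=0$. If $g_i\geqslant N$, then $\dim(QM)_n$ does not change when $g_i$ is increased by $\pi$, with $c$ and the other $g_j$ kept fixed.
\end{thm}

We also obtain numerical information in all ranks. Let $\mathrm{Fl}_k$ be the set of complete flags in $\F_2^k$.

\begin{thm}\label{t4}
Let $p=2$ and $G\leqslant GL_k(\F_2)$. Let $n=\sum_{i=1}^k(2^{s_i}-1)$, where $s_k$ and all $s_i-s_{i+1}$ are sufficiently large in terms of $k$.

{\rm 1.} The dimension of $(Q(P_k^G))_n$ is at most the number of $G$-orbits on $\mathrm{Fl}_k$, and at least the number of orbits whose stabilizers have odd order.

{\rm 2.} There are numbers $\eta_k$, tending to $0$ as $k\to\infty$, such that in all these degrees
$$1-\eta_k\leqslant\frac{k!\,\dim (QH^*(BO(k);\F_2))_n}{\prod_{i=1}^k(2^i-1)}\leqslant1+\eta_k.$$
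\end{thm}

Our method starts from the one which Sum \cite{su1}, following Kameko \cite{ka}, uses for four variables. There a monomial is read as a matrix of digits and ordered by its row sums. A relation in some of the rows then gives a relation for the whole matrix, up to smaller terms. Kameko's homomorphism lowers the degree, and the remaining classes are tested on hyperplanes.

We turn these steps into an induction on Krull dimension. Modulo the images of the Milnor primitives, the kernel of Kameko's homomorphism is supported on the rational hyperplanes. It is again a finite unstable module, over an algebra of smaller dimension. The general statement is therefore a suitable inductive hypothesis even for $P_k$, and we do not need the theorems of \cite{cw,cr}. We also use Wood's conjugation argument \cite{wo}. The proof of Theorem \ref{t2} borrows from Christol \cite{ch} the idea of showing that an orbit under Cartier operators is finite.

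The remaining sections are the following.

\smallskip
2. Preliminaries.

3. The indecomposables of a finite unstable $K$-module.

4. The indecomposables in degree $p^Ln+w$.

5. The indecomposables of $P_k^G$ in generic degrees.

6. Final remarks.

\section{Preliminaries}\label{s2}

We first set up notation which treats all primes together. For $p=2$ put $\B=\A$ and $\Pw^i=Sq^i$. For $p$ odd let $\B=\A/(\beta)$ be the algebra of reduced powers $\Pw^i$, with all degrees halved. In both cases $|\Pw^i|=i(p-1)$.

A non-negatively graded $\B$-module is \emph{unstable} if $\Pw^iy=0$ for $i>|y|$. An unstable $\B$-algebra is a commutative graded algebra which is an unstable module, satisfies the Cartan formula, and has $\Pw^{|a|}a=a^p$. For $p$ odd these are just the evenly graded unstable $\A$-modules and algebras, regraded. In $P_k$ we have $|x_i|=1$ and $\Pw^1x_i=x_i^p$. A Noetherian unstable algebra $K$ is a finitely generated $\F_p$-algebra, so it is finite over its subalgebra $K^{[p]}$ of $p$-th powers.

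\begin{lem}\label{l21}
It suffices to prove Theorems \ref{t1} and \ref{t2} with $\B$ in place of $\A$.
\end{lem}

\begin{proof}
Let $p$ be odd, and let $K'\subset K$ be the algebra of $p$-th powers of the even part of $K$. It is Noetherian, and $M$ is finite over it. The ideal $(\beta)$ is generated as a right ideal by Milnor's primitives of odd degree. These act as derivations which vanish on $K'$. So $(\beta)M$ is a $K'$-submodule.

For $\varepsilon=0,1$ put $M^\varepsilon_n=(M/(\beta)M)_{2n+\varepsilon}$. Then $M^\varepsilon$ is a finite unstable $K'$-module over $\B$, and
$$(QM)_{2n+\varepsilon}=(\F_p\otimes_\B M^\varepsilon)_n.$$
Interleaving two bounded, or two $p$-automatic, sequences gives a sequence of the same kind \cite[Section 6.8]{as}.
\end{proof}

From now on all modules and algebras are over $\B$, and $QM=M/\B^+M$. We use the following standard facts about the Hopf algebra $\B$ and its antipode $\chi$; see \cite{mi,ww}.

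\smallskip
(F1) The operations $\chi(\Pw^i)$ generate $\B$ and satisfy the Cartan formula. In particular, $\chi(\Pw^j)(h^{p^a})$ is $(\chi(\Pw^{j/p^a})h)^{p^a}$ if $p^a\mid j$, and is zero otherwise. The same holds for $\Pw^j$.

(F2) If $\theta\in\B$ has coproduct $\sum\theta'\otimes\theta''$, then
$$a\cdot\theta y=\sum\theta'\big(\chi(\theta'')(a)\cdot y\big)$$
for $a\in K$ and $y$ in an unstable $K$-module. Hence $a\cdot\theta y\equiv\chi(\theta)(a)\cdot y$ modulo hit elements.

(F3) Up to sign, $\chi(\Pw^m)$ is the sum of the Milnor basis elements $\Pw(r_1,r_2,\ldots)$ with $\sum r_i(p^i-1)=(p-1)m$. Such an element vanishes on polynomials of degree less than $\sum r_i$.

(F4) For $t\geqslant1$ let $\Delta_t=\Pw(0,\ldots,0,1)$, with $1$ in position $t$. It is primitive, and acts on $P_k$ as $\sum_ix_i^{p^t}\partial_i$, where $\partial_i=\partial/\partial x_i$. The right ideal $\J=\sum_t\Delta_t\B$ is the kernel of the algebra surjection $\B\to\B$ which sends $\Pw^{pi}$ to $\Pw^i$ and sends $\Pw^j$ to $0$ for $p\nmid j$.

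\begin{defn}\label{d22}
The \emph{$\tau$-sequence} of a monomial $x$ is $\tau(x)=(\tau_0(x),\tau_1(x),\ldots)$, where $\tau_t(x)$ is the sum of the coefficients of $p^t$ in the base $p$ expansions of the exponents of $x$. Sequences are ordered lexicographically.
\end{defn}

\begin{lem}\label{l23}
Let $u$ be a monomial with all exponents less than $p^a$, and let $\theta\in\B^+$. Every monomial of $\theta u$ has the form $u'h^{p^a}$, where $u'$ has all exponents less than $p^a$ and $\tau(u')<\tau(u)$.
\end{lem}

\begin{proof}
Let $x=\prod x_l^{b_l}$ be any monomial and let $i>0$. A monomial $x'$ of $\Pw^ix$ has exponents $b_l-i_l+pi_l$, where $\sum i_l=i$. By Lucas' theorem, each digit of $i_l$ is at most the corresponding digit of $b_l$. Let $t$ be the lowest position in which some $i_l$ has a non-zero digit. Then $\tau_j(x')=\tau_j(x)$ for $j<t$, and $\tau_t(x')<\tau_t(x)$.

So a reduced power never raises the sequence $(\tau_0,\ldots,\tau_{a-1})$. It strictly lowers this sequence when applied to $u$, since in that case $t<a$. As $\theta$ is a combination of non-empty products of reduced powers, the lemma follows.
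\end{proof}

The next lemma is the argument of Wood \cite{wo}.

\begin{lem}\label{l24}
Let $g,h\in P_k$ be monomials such that $gh^p$ is not hit. Then there is an integer $r$, $0\leqslant r\leqslant|g|$, such that $(p-1)|h|+r$ is a sum of $r$ powers of $p$.
\end{lem}

\begin{proof}
By (F2), $gh^p=g\cdot\Pw^{|h|}h\equiv\chi(\Pw^{|h|})(g)\cdot h$. Hence some element $\Pw(r_1,r_2,\ldots)$ in (F3), with $m=|h|$, is non-zero on $g$. Put $r=\sum r_i$. Then $r\leqslant|g|$ and $(p-1)|h|+r=\sum r_ip^i$.
\end{proof}

\begin{defn}\label{d25}
\emph{Kameko's homomorphism} is the linear map $\varphi:P_k\to P_k$ which sends the monomial $(x_1\cdots x_k)^{p-1}h^p$ to $h$ and sends all other monomials to $0$.
\end{defn}

This map is surjective, and
\begin{equation}\label{e1}
\varphi(a^pf)=a\varphi(f),\qquad \varphi\Pw^{pi}=\Pw^i\varphi,\qquad \varphi\Pw^j=0\ \text{ for }p\nmid j.
\end{equation}
For $k=1$ these formulas follow from Lucas' theorem, and the general case follows from the Cartan formula.

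Finally we quote two structure theorems. Let $D_k=P_k^{GL_k(\F_p)}$ be the Dickson algebra.

\begin{thm}[Lannes {\cite[Appendix]{bz}}; see also \cite{ne}]\label{t26}
Let $K$ be a Noetherian unstable integral domain of Krull dimension $k$. For some $j\geqslant0$, it is finite over an unstable subalgebra isomorphic to $\{a^{p^j}:a\in D_k\}$.
\end{thm}

\begin{thm}[Massey--Peterson; see {\cite[Section 1.8]{sc}}]\label{t27}
An unstable module which is finitely generated over $\B$ is a Noetherian $\B$-module.
\end{thm}

\section{The indecomposables of a finite unstable $K$-module}\label{s3}

In this section we prove Theorem \ref{t1} and the first part of Theorem \ref{t3}.

\begin{defn}\label{d31}
A graded $\B$-module $M$ is \emph{of type $k$} if the following two conditions hold.

1. The numbers $\dim(QM)_n$ are bounded.

2. There is a constant $c_0$ such that, whenever $(QM)_n\neq0$, the number $(p-1)n+c$ is a sum of at most $(p-1)k$ powers of $p$ for some integer $c$ with $|c|\leqslant c_0$.
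\end{defn}

Since $Q$ is right exact, modules of type $k$ are closed under quotients, extensions and shifts of degree. A module of type $k-1$ is also of type $k$.

\begin{thm}\label{t32}
If $K$ is a Noetherian unstable algebra of Krull dimension at most $k$, then every finite unstable $K$-module is of type $k$.
\end{thm}

For $k=0$ the modules are finite dimensional, and the theorem is clear. In the rest of the section we fix $k\geqslant1$ and assume the theorem for $k-1$. The inductive step consists of three propositions.

\subsection{The case $M=P_k$}\

\begin{prop}\label{p33}
The module $P_k$ is of type $k$.
\end{prop}

The proof rests on two lemmas about $Z=\ker\varphi$. This space is spanned by the monomials $gh^p$ in which all exponents of $g$ are less than $p$ and $|g|<(p-1)k$. Equivalently, $Z=\sum_i\partial_iP_k$. By \eqref{e1} it is stable under $\B$ and $P_k^{[p]}$. By (F4) it contains $\J P_k=\sum_t\Delta_tP_k$.

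\begin{lem}\label{l34}
The module $T=Z/\J P_k$ is of type $k-1$.
\end{lem}

\begin{proof}
Put $R=P_k^{[p]}$. The operators $\partial_i$ and $\Delta_t$ are $R$-linear, so $T$ is a finite unstable $R$-module. The determinant
$$\delta=\det\big(x_i^{p^t}\big)_{1\leqslant i,t\leqslant k}$$
is a non-zero element of $R$. By Cramer's rule, each $\delta\partial_i$ is an $R$-linear combination of $\Delta_1,\ldots,\Delta_k$. Therefore $\delta T=0$.

The annihilator $I\subset R$ of $T$ is stable under $\B$. Indeed, if $a\in I$ and $y\in T$, then
$$\Pw^i(a)\,y=\Pw^i(ay)-\sum_{j<i}\Pw^j(a)\,\Pw^{i-j}(y),$$
which vanishes by induction on $i$. So $T$ is a finite unstable module over $R/I$. This algebra has Krull dimension less than $k$, and the inductive hypothesis applies.
\end{proof}

\begin{lem}\label{l35}
There is an integer $N\geqslant1$ such that, if $p^N$ divides $n+k$, then every element of $Z$ of degree $n$ is hit in $P_k$.
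\end{lem}

\begin{proof}
Choose $\ell$ with $p^\ell\geqslant pk$, and put $N=\ell+k+2$. Let $n+k=p^Nm$, and let $gh^p$ be a monomial of degree $n$ with $e=|g|<(p-1)k$. Since $p|h|=p^Nm-(k+e)$, we have
$$k+e=pv,\qquad |h|=p^{N-1}m-v,\qquad 1\leqslant v<k$$
for some integer $v$.

Suppose that $gh^p$ is not hit, and take $r\leqslant e$ as in Lemma \ref{l24}. Put $w=(p-1)v-r$. Then
$$1\leqslant k-v=(p-1)v-e\leqslant w\leqslant p^\ell.$$
The non-negative integer $(p-1)|h|+r$ is congruent to $-w$ modulo $p^{N-1}$. Its digits in positions $\ell,\ldots,N-2$ are therefore all $p-1$, and its digit sum is at least $(p-1)(k+1)>r$. But a sum of $r$ powers of $p$ has digit sum at most $r$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p33}]
If $(QP_k)_n\neq0$, there is a non-hit monomial $gh^p$ of degree $n$ with $|g|\leqslant(p-1)k$. For $r$ as in Lemma \ref{l24}, the number
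$$(p-1)n+pr-(p-1)|g|=p\big((p-1)|h|+r\big)$$
is a sum of $r\leqslant(p-1)k$ powers of $p$. This gives the second condition of Definition \ref{d31}.

For a positive integer $m$ put $q(m)=\dim(QP_k)_{m-k}$, and put $q(m/p)=0$ if $p\nmid m$. By \eqref{e1}, $\varphi$ identifies $(Q(P_k/Z))_{m-k}$ with $(QP_k)_{m/p-k}$. Since $\J P_k$ consists of hit elements, we get an exact sequence
$$(QT)_{m-k}\longrightarrow(QP_k)_{m-k}\longrightarrow(QP_k)_{m/p-k}\longrightarrow0.$$
By Lemma \ref{l34}, the dimension of the first term is bounded by a constant $b$. Hence $q(m)\leqslant q(m/p)+b$ for all $m$. By Lemma \ref{l35}, $q(m)=q(m/p)$ if $p^N\mid m$. Dividing $m$ repeatedly by $p$, we find that $q(m)\leqslant Nb$.
\end{proof}

\subsection{The case $K=P_k$}\

\begin{prop}\label{p36}
Every finite unstable $P_k$-module is of type $k$.
\end{prop}

We need a form of Kameko's principle that a relation survives when further rows of digits are attached (compare \cite[Section 2]{su1}). Let $\mathcal Z$ be a set of monomials whose classes form a basis of $QP_k$.

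\begin{lem}\label{l37}
Let $a\geqslant0$ and $H_a=\sum_{i\geqslant1}\chi(\Pw^{ip^a})P_k$. Then $P_k/H_a$ is spanned by the monomials $uz^{p^a}$, where $z\in\mathcal Z$ and all exponents of $u$ are less than $p^a$.
\end{lem}

\begin{proof}
Every monomial has the form $uh^{p^a}$, with $u$ as in the statement. We argue by induction on $\tau(u)$, which takes finitely many values. By (F1), $h$ is a linear combination of elements of $\mathcal Z$ and elements $\chi(\Pw^i)f$ with $i\geqslant1$. For the latter,
$$u\cdot(\chi(\Pw^i)f)^{p^a}=\chi(\Pw^{ip^a})(uf^{p^a})-\sum_{j=1}^i\chi(\Pw^{jp^a})(u)\cdot(\chi(\Pw^{i-j})f)^{p^a}.$$
The first term on the right lies in $H_a$. By Lemma \ref{l23}, the others are combinations of monomials $u'h'^{\,p^a}$ with $\tau(u')<\tau(u)$, to which the induction applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p36}]
Let $y_1,\ldots,y_l$ be homogeneous generators of $M$ over $P_k$, and choose $a$ with $p^a>|y_\nu|$ for all $\nu$. By (F2) and instability,
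$$\chi(\Pw^{ip^a})(f)\cdot y_\nu\equiv f\cdot\Pw^{ip^a}y_\nu=0\qquad(i\geqslant1).$$
Thus $H_ay_\nu$ consists of hit elements. By Lemma \ref{l37}, $QM$ is spanned by the classes of the elements $uz^{p^a}y_\nu$. Consequently
$$\dim(QM)_n\leqslant\sum_{\nu,u}\dim(QP_k)_{(n-|y_\nu|-|u|)/p^a},$$
where terms with non-integral index are zero. The sum has $lp^{ak}$ terms, so it is bounded by Proposition \ref{p33}.

Suppose that a term with index $n'$ is non-zero. Then $(p-1)n'+c'$ is a sum of at most $(p-1)k$ powers of $p$ for some bounded $c'$. The same holds for
$$p^a\big((p-1)n'+c'\big)=(p-1)n+c,$$
where $c=p^ac'-(p-1)(|y_\nu|+|u|)$ is again bounded.
\end{proof}

\subsection{The general case}\

\begin{prop}\label{p38}
If $K$ is a Noetherian unstable integral domain of Krull dimension $k$, then every finite unstable $K$-module $M$ is of type $k$.
\end{prop}

\begin{proof}
By Theorem \ref{t26}, $M$ is a finite unstable module over $D=\{a^{p^j}:a\in D_k\}$ for some $j$. Let $\Tr:P_k\to D_k$ be the sum over the elements of $GL_k(\F_p)$. Define
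$$\sigma:P_k\to D,\qquad\sigma(f)=\big(\Tr(\varphi^jf)\big)^{p^j}.$$
This map lowers degrees by $k(p^j-1)$. By \eqref{e1} and (F1), it is $D$-linear and commutes with every $\Pw^i$. Distinct automorphisms of a field are linearly independent, so $\Tr\neq0$. As $\varphi$ is surjective, $I=\sigma(P_k)$ is a non-zero ideal of $D$, stable under $\B$.

The formula $f\otimes y\mapsto\sigma(f)y$ defines a $\B$-linear surjection
$$P_k\otimes_DM\longrightarrow IM,$$
up to a shift of degree. Its source is a finite unstable $P_k$-module. So $IM$ is of type $k$ by Proposition \ref{p36}. The quotient $M/IM$ is a finite unstable module over $D/I$, which has Krull dimension less than $k$. It is therefore of type $k-1$, and $M$ is of type $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t32}]
Each minimal prime $\mathfrak p$ of $K$ is homogeneous, and it is stable under $\B$. To see the latter, consider the ring map $K\to K[t]$ given by $a\mapsto\sum_i\Pw^i(a)t^i$. The inverse image of $\mathfrak p[t]$ is a prime contained in $\mathfrak p$, so it equals $\mathfrak p$.

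Some product $\mathfrak p_1\cdots\mathfrak p_l$ of minimal primes, with repetitions allowed, is zero. The submodules $\mathfrak p_1\cdots\mathfrak p_iM$ form a finite filtration of $M$, whose successive quotients are finite unstable modules over the domains $K/\mathfrak p_i$. Each quotient is of type $k$, by Proposition \ref{p38} or by the inductive hypothesis. Hence so is $M$.
\end{proof}

Together with Lemma \ref{l21}, this proves Theorem \ref{t1}. For $p=2$, the second condition in Definition \ref{d31} is the first part of Theorem \ref{t3}.

\section{The indecomposables in degree $p^Ln+w$}\label{s4}

Here we prove Theorem \ref{t2} and the second part of Theorem \ref{t3}. Fix a Noetherian unstable algebra $K$, and let $\mathcal U_K$ be the abelian category of all unstable $K$-modules.

For $X\in\mathcal U_K$, the subspace $\J X=\sum_t\Delta_tX$ is stable under $\B$. It is also stable under $K^{[p]}$, since the derivations $\Delta_t$ vanish on $p$-th powers.

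\begin{defn}\label{d41}
For $0\leqslant\varepsilon<p$, define $C_\varepsilon X$ by
$$(C_\varepsilon X)_n=(X/\J X)_{pn+\varepsilon}.$$
An element $a\in K$ acts on it as $a^p$, and $\Pw^i$ acts as $\Pw^{pi}$.
\end{defn}

By (F4) this is an action of $\B$, and by (F1) it satisfies the Cartan formula. It is unstable because $i>n$ implies $pi>pn+\varepsilon$. Thus $C_\varepsilon$ is a right exact functor from $\mathcal U_K$ to itself, and $(QC_\varepsilon X)_n=(QX)_{pn+\varepsilon}$. Iterating, we obtain
\begin{equation}\label{e2}
(QC_{\varepsilon_{L-1}}\cdots C_{\varepsilon_0}X)_n=(QX)_{p^Ln+w},\qquad w=\sum_{i<L}\varepsilon_ip^i.
\end{equation}

In view of \eqref{e2} and Lemma \ref{l21}, Theorem \ref{t2} is a consequence of the following result.

\begin{thm}\label{t42}
Let $M$ be a finite unstable $K$-module. The modules $C_{\varepsilon_{L-1}}\cdots C_{\varepsilon_0}M$, for all $L\geqslant0$ and all digits $\varepsilon_i$, fall into finitely many isomorphism classes.
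\end{thm}

We prove it by bounding the size of a presentation in $\mathcal U_K$. Let $F(m)$ be the free unstable $\B$-module on one generator of degree $m$. The object $U(m)=K\otimes F(m)$ represents the functor $X\mapsto X_m$. It is projective, and finite dimensional in each degree.

We say that $X$ is \emph{$r$-generated} if it is a quotient of a direct sum of objects $U(m)$ with $m\leqslant r$. We say that $X$ is \emph{$r$-presented} if it is the cokernel of a map between two such sums. The cokernel of a map from an $r$-generated object to an $r$-presented one is $r$-presented.

The first lemma is due to Meyer \cite{me}. We include a proof.

\begin{lem}\label{l43}
A finite direct sum of objects $U(m)$ is Noetherian in $\mathcal U_K$. Hence each of its quotients is $r$-presented for some $r$.
\end{lem}

\begin{proof}
Write the sum as $K\otimes F$, where $F$ is a Noetherian $\B$-module by Theorem \ref{t27}. By Hilbert's basis theorem, $K\otimes F$ has the ascending chain condition on bigraded subspaces which are stable under $K\otimes1$ and $1\otimes\B$.

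For a non-zero homogeneous element $w$, let $\mathrm{in}(w)$ be its non-zero component in $K\otimes F_j$ with $j$ largest. For a subobject $R$, let $\mathrm{in}(R)$ be the span of the elements $\mathrm{in}(w)$ with $w\in R$. The element $a\cdot\mathrm{in}(w)$ is zero or equal to $\mathrm{in}(aw)$. By the Cartan formula, $(1\otimes\Pw^i)\,\mathrm{in}(w)$ is zero or equal to $\mathrm{in}(\Pw^iw)$. So $\mathrm{in}(R)$ is a subspace of the above kind.

If $R\subset R'$ and $\mathrm{in}(R)=\mathrm{in}(R')$, then $R=R'$, by induction on $j$ in each degree. The lemma follows.
\end{proof}

Choose a finite set $S$ of homogeneous generators of $K$ as a $K^{[p]}$-module, and let $\kappa$ be their largest degree.

\begin{lem}\label{l44}
If $r\geqslant\kappa$ and $X$ is $r$-generated, then $C_\varepsilon X$ is $r$-generated. If $X$ has finitely many generators in $\mathcal U_K$, then so does $C_\varepsilon X$.
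\end{lem}

\begin{proof}
Let $Y$ be a set of homogeneous generators of $X$ of degree at most $r$. By (F2),
$$X=K\cdot\B Y=\B\cdot KY=\B\cdot K^{[p]}SY.$$
So $C_\varepsilon X$ is generated by those elements of $SY$ whose degree is congruent to $\varepsilon$ modulo $p$. Their degrees in $C_\varepsilon X$ are at most $(r+\kappa)/p\leqslant r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t42}]
Let $\mathcal O$ be the family of modules in the statement. Choose $r_0\geqslant\kappa$ such that $M$ is $r_0$-generated. By Lemma \ref{l44}, every $X\in\mathcal O$ is $r_0$-generated.

By Theorem \ref{t32} and \eqref{e2}, there is a constant $b$ with $\dim(QX)_n\leqslant b$ for all $X\in\mathcal O$ and all $n$. Therefore
$$\dim X_m\leqslant b\sum_{i\leqslant m}\dim\B_i.$$
It follows that all members of $\mathcal O$ are quotients of one finite direct sum $U$ of objects $U(m)$ with $m\leqslant r_0$.

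By Lemmas \ref{l43} and \ref{l44}, we may choose $r\geqslant r_0$ such that $M$ and the $p$ objects $C_\varepsilon U$ are $r$-presented. Suppose that $X\in\mathcal O$ is $r$-presented, and write $X=U/R$. By Schanuel's lemma, $R$ is $r$-generated. Hence $C_\varepsilon R$ is $r$-generated, and
$$C_\varepsilon X=\operatorname{coker}(C_\varepsilon R\to C_\varepsilon U)$$
is $r$-presented.

By induction on $L$, every member of $\mathcal O$ therefore has the form $U/R$ with $R$ $r$-generated. Such an $R$ is determined by its part in degrees at most $r$, which is a subspace of the finite vector space $\bigoplus_{m\leqslant r}U_m$. This leaves finitely many possibilities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}, part 2]
The functors $C_0$ and $C_1$ act on the finite set of isomorphism classes in $\mathcal O$. So there are $N_0$ and $\pi\geqslant1$ such that $C_\varepsilon^{\,j+\pi}=C_\varepsilon^{\,j}$ on this set for $\varepsilon=0,1$ and all $j\geqslant N_0$. By \eqref{e2}, $\dim(QM)_n$ does not change when a run of at least $N_0$ equal binary digits of $n$ is lengthened by $\pi$.

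Choose $\ell\geqslant1$ with $2^\ell>c_0$, and put $N=N_0+\ell+1$. Suppose that $g_i\geqslant N$. Write
$$n=2^{s_i}A+E,\qquad E=\sum_{j>i}2^{s_j}-c.$$
Then $A\geqslant1$ and $|E|<2^{s_{i+1}+\ell+1}$. The digits of $n$ in positions $s_{i+1}+\ell+1,\ldots,s_i-1$ are all $0$ if $E\geqslant0$, and all $1$ if $E<0$. There are at least $N_0$ of them. Increasing $g_i$ by $\pi$ replaces $n$ by $2^{s_i+\pi}A+E$, which lengthens this run by $\pi$.
\end{proof}

\section{The indecomposables of $P_k^G$ in generic degrees}\label{s5}

In this section $p=2$, and we prove Theorem \ref{t4}. We use the known answer for $P_k$ in these degrees. The lower bound in it is due to Crabb and Hubbuck, and the upper bound to Nam; see also \cite{su2,ww}.

\begin{thm}[\cite{cb,na}]\label{t51}
Let $n=\sum_{i=1}^k(2^{s_i}-1)$, where $s_k$ and all $s_i-s_{i+1}$ are sufficiently large. Then $(QP_k)_n$ is isomorphic to the permutation module $\F_2[\mathrm{Fl}_k]$ of $GL_k(\F_2)$. Its dimension is $\prod_{i=1}^k(2^i-1)$.
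\end{thm}

\begin{proof}[Proof of Theorem \ref{t4}, part 1]
The image $I$ of the transfer $\Tr_G:P_k\to P_k^G$ is a non-zero ideal, stable under $\A$. By Theorem \ref{t32}, $P_k^G/I$ is of type $k-1$. Let $c_0$ be its constant in Definition \ref{d31}.

If $2^{s_k}>c_0+k$ and $|c|\leqslant c_0$, then
$$n+c=\sum_i2^{s_i}+(c-k)$$
has at least $k$ ones in its binary expansion. Hence $(Q(P_k^G/I))_n=0$, and the transfer induces a surjection
$$\F_2[\mathrm{Fl}_k]\cong(QP_k)_n\longrightarrow(Q(P_k^G))_n.$$
This surjection is constant on $G$-orbits, which gives the upper bound.

Its composite with the natural map $(Q(P_k^G))_n\to(QP_k)_n$ is the operator $\sum_{\gamma\in G}\gamma$. This operator sends a flag to the sum of its orbit, multiplied by the order of its stabilizer. Its rank is therefore the number of orbits with stabilizer of odd order, which gives the lower bound.

There are finitely many subgroups $G$, so the condition on $s_k$ can be made to depend only on $k$.
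\end{proof}

For the second part, recall that $H^*(BO(k);\F_2)=P_k^{\Sigma_k}$. For $\gamma\in\Sigma_k$, let $\rho(\gamma)$ be the proportion of flags which are fixed by $\gamma$. Put $\eta_k=\sum_{\gamma\neq1}\rho(\gamma)$.

\begin{lem}\label{l52}
We have $\eta_k\to0$ as $k\to\infty$.
\end{lem}

\begin{proof}
Suppose that $\gamma-1$ has rank $r\geqslant1$ on $V=\F_2^k$. Then $\gamma$ has $k-r$ cycles, so it is a product of $r$ transpositions. There are at most $k^{2r}$ such permutations. We bound $\rho(\gamma)$ in two ways, using a uniformly random flag $(V_i)$.

Given that $V_{i-1}$ is stable under $\gamma$, the rank of $\gamma-1$ on $V/V_{i-1}$ is at least $r-i+1$. The subspace $V_i$ is then stable only if the line $V_i/V_{i-1}$ lies in the kernel of this map. This has probability at most $2^{-(r-i+1)}$. Multiplying over $i\leqslant r$ gives
$$\rho(\gamma)\leqslant2^{-r^2/2}.$$

Now put $h=\lfloor k/2\rfloor$. If $V_h$ is stable, then either it meets the image of $\gamma-1$ non-trivially, or it lies in the kernel of $\gamma-1$. These events have probabilities at most $2^{r-h}$ and $2^{-h}$ respectively. Thus
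$$\rho(\gamma)\leqslant2^{r-h+1}.$$

Use the first bound for $r>6\log_2k$ and the second for the other $r$. We get
$$\eta_k\leqslant\sum_{r\leqslant6\log_2k}k^{2r}2^{r-h+1}+\sum_{r>6\log_2k}k^{-r},$$
and both sums tend to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}, part 2]
By Burnside's lemma, $\Sigma_k$ has exactly $(1+\eta_k)|\mathrm{Fl}_k|/k!$ orbits on $\mathrm{Fl}_k$. At most $\eta_k|\mathrm{Fl}_k|$ flags have a non-trivial stabilizer, so at least $(1-\eta_k)|\mathrm{Fl}_k|/k!$ orbits are free. Now apply part 1 and Lemma \ref{l52}.
\end{proof}

\section{Final remarks}\label{s6}

1. Stably spherical homology classes vanish on hit cohomology classes. So Theorem \ref{t1} shows that, for every compact Lie group $G$, the image of the stable Hurewicz map $\pi_n^s(BG)\to H_n(BG;\F_p)$ has dimension bounded independently of $n$.

\smallskip
2. The Noetherian hypothesis cannot be omitted. The algebra $H^*(BO;\F_2)$ maps onto every $H^*(BO(k);\F_2)$, so Theorem \ref{t4} shows that its indecomposables have unbounded dimension. Also, the bound in Theorem \ref{t1} depends on $M$ and not only on $K$. For instance, the ideal of $P_2$ consisting of all degrees at least $m$ needs $m+1$ generators in degree $m$.

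\smallskip
3. We have not estimated the size of the table in Theorem \ref{t3}. We also do not know whether one can always take $\pi=1$, as is the case for $P_3$ and $P_4$ by \cite{ka,su1}.

\end{document}
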